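\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Classification of asymmetric finite range processes\\ with cluster-factorized steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all nearest neighbour hopping dynamics on a ring, with rates of any finite range, that
have a prescribed cluster-factorized steady state (CFSS). Up to terms obeying detailed balance and
local cycles of hops, these dynamics correspond one-to-one to the fractions $XT^{-k}$, taken modulo
constants. Here $T(z)$ is the transfer matrix at fugacity $z$ and $X(z)$ commutes with it. We
construct the rates from $X$ and obtain the exact current on finite rings. For pair-factorized
states with non-zero leading minors we solve the commutation relation, and find one free function
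for each non-zero eigenvalue of $T$. For exclusion processes with an Ising steady state we list
every possible current. When the rates depend only on the departure site and its two neighbours, we
find their general form for generic pair weights, and show that they allow density dependent
current reversal. We also prove that an asymmetric zero range or misanthrope process with positive
rates has no CFSS of any range unless its steady state is factorized.
\end{abstract}

\noindent{\bf Keywords:} Zero-range processes, Non-equilibrium steady states, Transfer matrix,
Exact results

\section{Introduction}

For an equilibrium system, detailed balance tells us all the hop rates that lead to given steady
state weights. Driven systems have no such rule, and their solvable examples have been found one
family at a time. The zero range process \cite{Spitzer,EH} and suitable misanthrope processes
\cite{Cocozza,EW} have a factorized steady state (FSS). Rates that involve more sites can produce
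pair-factorized \cite{EHM} or cluster-factorized steady states (CFSS) \cite{CPM}, which carry
spatial correlations and can show condensation.

Chatterjee and Mohanty \cite{CM} allowed the right and left hop rates to be different functions.
They derived sufficient conditions for a FSS in the asymmetric zero range process (AZRP) and the
asymmetric misanthrope process (AMAP), and found that the current can change sign with density. For
the asymmetric finite range process (AFRP) they gave a two-parameter family of rates with a CFSS.
Its current is proportional to the fugacity and never reverses. They left open the general form of
the rates, and the possibility of current reversal with a CFSS.

Further solvable families have appeared since \cite{MPS,Multi}. Some are exclusion processes related
to the Katz--Lebowitz--Spohn model \cite{KLS}, in which an Ising steady state coexists with current
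reversal \cite{AEM,NN}. There are also general criteria. Fajfrov\'a, Gobron and Saada \cite{FGS}
characterized the invariant product measures of mass migration processes. Fredes and Marckert
\cite{FM} showed that, for finitely many local states, invariance of a Markov law is equivalent to a
finite system of equations linear in the rates. This system can be solved for any fixed range of the
rates, but it grows exponentially with that range. For matrix product states, the necessity of a
local cancellation mechanism is proved in \cite{GMSV}, and the related problem of finding all parent
Hamiltonians is treated in \cite{WGM}. On the constructive side, De Carlo and Gabrielli \cite{DG}
built irreversible dynamics with Gibbsian steady states from local cycles in configuration space,
and discussed examples with cycles that wind around the system; see also \cite{Guo}. References
\cite{FM,DG} are the closest to the present work. To our knowledge, it has not been determined what
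must be added to the local cycles to obtain every dynamics.

In this article we answer this question for every CFSS, for all ranges of the rates at once, and
without a bound on the occupation numbers. What must be added is a matrix that commutes with the
transfer matrix. The master equation, which involves arbitrarily many occupation numbers, is thereby
reduced to a matrix equation in the fugacity alone, which does not grow with the range of the rates.
The family of \cite{CM} corresponds to the scalar solution $z$.

Section \ref{s:amap} treats AZRP and AMAP. Section \ref{s:afrp} contains the classification, the
formula for the current, and the solution of the commutation relation. In section \ref{s:three} we
find the general three-site rates and discuss current reversal. Section \ref{s:sum} collects the
results and their limitations.

\section{Asymmetric zero range and misanthrope processes}
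\label{s:amap}

\subsection{The model}

Throughout, $N$ particles occupy a ring of $L$ sites, with $n_i\ge0$ particles at site $i$. They hop
one at a time to a nearest neighbour, with translation invariant rates that do not depend on $L$ or
$N$. We say that a process has the CFSS $g$ if the weights
\begin{equation}
W(n)=\prod_{i=1}^L g(n_i,n_{i+1},\dots,n_{i+K}),\qquad g>0,
\end{equation}
solve the stationary master equation for every $N$ and all sufficiently large $L$. The case $K=0$ is
a FSS, and we then write $f$ for $g$. Let $Z_{L,N}$ be the sum of the weights and $J_{L,N}$ the mean
current across a bond. The grand canonical current is
\begin{equation}
J(z)=\frac{\sum_N z^NZ_{L,N}J_{L,N}}{\sum_N z^NZ_{L,N}} .
\end{equation}

A function is \emph{local} if it depends on finitely many occupation numbers. The shift $\tau$
replaces each argument $n_i$ by $n_{i+1}$. We shall often use the known fact that a vanishing sum of
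translates must telescope (compare \cite{FM,GMSV}). Suppose that $d(n_1,\dots,n_p)$ satisfies
$\sum_i\tau^id=0$ for every finite block placed in a large and otherwise empty ring. Then
\begin{equation}
d=h-\tau h,\qquad h(n_1,\dots,n_{p-1})=\sum_{t=1}^{p-1}d(n_t,\dots,n_{p-1},0,\dots,0).
\label{tel}
\end{equation}
To see this, subtract the sum for the block $(n_1,\dots,n_{p-1})$ from that for the block
$(n_1,\dots,n_p)$. The terms starting to the left of site $1$ cancel, and the others give
(\ref{tel}). A shift invariant local function is constant, so $h$ is unique up to a constant.

In AMAP a particle hops right or left with rate $u_R(m,n)$ or $u_L(m,n)$, where $m$ and $n$ are the
occupations of the departure and arrival sites, and $u_{R,L}(0,n)=0$. In AZRP the rates depend on
$m$ only. In this section we assume that
\begin{equation}
u_R(m,0)>0\quad\text{for all } m\ge1 .
\label{pos}
\end{equation}
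By reflection, the same assumption on $u_L$ would serve equally well. For product weights the master
equation reads $\sum_iF(n_i,n_{i+1})=0$, where $f(-1)=0$ and
\begin{align}
F(m,n)={}&u_R(m,n)+u_L(n,m)-u_R(m+1,n-1)\frac{f(m+1)f(n-1)}{f(m)f(n)}\nonumber\\
&-u_L(n+1,m-1)\frac{f(m-1)f(n+1)}{f(m)f(n)} .
\end{align}
By (\ref{tel}) this is equivalent to the condition used in \cite{CM},
\begin{equation}
F(m,n)=h(m)-h(n).
\label{fss}
\end{equation}
Necessity within the class of product measures is thus a result of the type found in \cite{FGS,FM}.
The question that remains is whether rates violating (\ref{fss}) can have a CFSS with some $K\ge1$.
A negative answer is stated in \cite{CM} without a proof for AMAP, and is proved in \cite{FM} for
$n_i\in\{0,1\}$ and $K=1$.

\subsection{Absence of other cluster-factorized states}

Suppose that AMAP has a CFSS, normalized by $g(0,\dots,0)=1$. By taking $L$ large we may consider
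finitely many particles on an infinite line. Let $f(m)$ be the weight of $m$ particles on a single
site, and put
\begin{equation}
\theta(n)=W(n)-\prod_if(n_i).
\end{equation}
Assume that $\theta\not\equiv0$, and let $N$ be the smallest particle number for which it is not
identically zero. The \emph{span} of a configuration is the number of sites from its first occupied
site to its last. If $K$ or more empty sites separate the $N$ particles into two groups, $W$ is the
product of the weights of the groups, and so $\theta=0$. Hence the $N$-particle configurations with
$\theta\ne0$ have a largest span $\ell$. By the definition of $f$, $\ell\ge2$.

The product weights are stationary for fewer than $N$ particles. A single occupied site gives
$F(0,m)+F(m,0)=0$ for $m<N$, and two adjacent occupied sites give $F(0,m)+F(m,n)+F(n,0)=0$ for
$m+n<N$. So (\ref{fss}) holds for $m+n<N$, with $h(m)=F(m,0)$. In an $N$-particle configuration of
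span $\ell+1\ge3$, any two adjacent sites hold fewer than $N$ particles. The product weights, and
therefore $\theta$, satisfy the master equation at such a configuration. Since $\theta$ vanishes
there, the total inflow of $\theta$ into it is zero.

Take $n=(n_1,\dots,n_\ell)$ of span $\ell$ with $\theta(n)\ne0$, and apply this observation to
$(n_1,\dots,n_\ell-1,1)$. A hop increases the span only if a particle moves outwards from an end
site. The inflow therefore has at most two terms,
\begin{equation}
u_R(n_\ell,0)\,\theta(n)+\delta_{n_1,1}\,u_L(\tilde n_1,0)\,\theta(\tilde n)=0 .
\label{edge}
\end{equation}
For $n_1=1$, the configuration $\tilde n$ is obtained from $n$ by moving the leftmost particle and
one rightmost particle one step to the right each. It has span $\ell$, and $\tilde n_1$ denotes its
first non-zero entry. By (\ref{pos}), equation (\ref{edge}) forces $n_1=1$ and
$\theta(\tilde n)\ne0$.

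We can now repeat the argument with $\tilde n$, and so on. In every step the same two particles
advance, the other $N-2$ stay at rest, and the leftmost particle must be alone on its site. If
$N\ge3$ it eventually reaches a resting particle, which is a contradiction. If $N=2$, then $\tilde n$
is a translate of $n$ and (\ref{edge}) reads $[u_R(1,0)+u_L(1,0)]\theta(n)=0$, again a
contradiction.

So $\theta\equiv0$. Applying (\ref{tel}) to $\ln g(n_1,\dots,n_{K+1})-\ln f(n_1)$ shows that
$W(n)=\prod_if(n_i)$ for all configurations of the ring as well. We have proved the following.

\medskip\noindent
{\bf (I)} \emph{If an AMAP or AZRP satisfying (\ref{pos}) has a CFSS of any range $K$, then this
state is a FSS and the rates obey (\ref{fss}).}

\subsection{General form of the rates}

For AMAP introduce the net flow
$\phi(m,n)=f(m+1)f(n)u_R(m+1,n)-f(m)f(n+1)u_L(n+1,m)$, which is zero when an argument is $-1$. Then
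$f(m)f(n)F(m,n)=\phi(m-1,n)-\phi(m,n-1)$. Summing (\ref{fss}) at fixed total occupation gives
\begin{equation}
\phi(m,n)=\sum_{l=0}^{n}f(m+n+1-l)\,f(l)\,[\,h(m+n+1-l)-h(l)\,].
\label{amap}
\end{equation}
The sum vanishes at $m=-1$ by antisymmetry, so $h$ is unconstrained. Thus (\ref{amap}), with
arbitrary $f>0$ and $h$, gives all solutions. It extends the totally asymmetric case studied in
\cite{EW}.

For AZRP put $v(n)=f(n-1)/f(n)$, $p(m)=u_R(m+1)/v(m+1)$ and $q(m)=u_L(m+1)/v(m+1)$. Equation
(\ref{fss}) implies $F(m,n)=F(m,0)+F(0,n)$, that is,
\[
[p(m)-p(0)]\,v(n)+[q(n)-q(0)]\,v(m)=0 .
\]
Hence $p=p(0)-\gamma v$ and $q=q(0)+\gamma v$ for a constant $\gamma$. Rescaling $v$ does not change
the steady state, so we may take $p(0)=\delta=1-q(0)$. This gives
\begin{equation}
u_R(n)=v(n)[\delta-\gamma v(n-1)],\qquad u_L(n)=v(n)[1-\delta+\gamma v(n-1)],
\label{azrp}
\end{equation}
which are the rates found in \cite{CM}. By (I), no other AZRP obeying (\ref{pos}) has a CFSS.

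As an example take $u_R=\alpha(1+b_R/n)$ and $u_L=(1-\alpha)(1+b_L/n)$, with $0<\alpha<1$ and
distinct $b_R,b_L>0$. Here $v=u_R+u_L=1+b/n$, with $b=\alpha b_R+(1-\alpha)b_L$. As a rational
function of $n$, $u_R/v$ has a pole at $n=-b$, whereas $\delta-\gamma v(n-1)$ does not. So this
process has no CFSS of any range.

\section{Asymmetric finite range process (AFRP)}
\label{s:afrp}

\subsection{The model and the criterion for CFSS}
\label{s:main}

Fix $g$. The rates are now arbitrary non-negative local functions, whose range need not be related
to $K$. Let $u_R$ be the rate of the hop $0\to1$ and $u_L$ that of the hop $1\to0$. Write $e_i$ for
one particle at site $i$, and $n'=n-e_0+e_1$. The \emph{net rate} is the local function
\begin{equation}
j(n)=u_R(n)-u_L(n')\,\frac{W(n')}{W(n)}\quad(n_0\ge1),\qquad j(n)=0\quad(n_0=0).
\end{equation}
Any local function vanishing for $n_0=0$ is a net rate. The rates that produce it are exactly
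\begin{equation}
u_R(n)=j^+(n)+\omega(n),\qquad u_L(n')=[\,j^-(n)+\omega(n)\,]\,\frac{W(n)}{W(n')}\qquad(n_0\ge1),
\label{rates}
\end{equation}
where $j^\pm=\max(\pm j,0)$ and $\omega\ge0$ is local. The terms with $\omega$ obey detailed balance,
so our task is to find all possible $j$.

\paragraph{Flows.}
A \emph{flow} $\psi$ is a collection of local functions $\psi_i$, one for each bond $(i,i+1)$. Only
finitely many are non-zero, and $\psi_i(n)=0$ when $n_i=0$. Its divergence is the local function
\begin{equation}
\nabla\psi(n)=\sum_i\Big[\psi_i(n)-\psi_i(n+e_i-e_{i+1})\frac{W(n+e_i-e_{i+1})}{W(n)}\Big],
\end{equation}
where the second term is absent if $n_{i+1}=0$. The shift acts by $(\tau\psi)_{i+1}=\tau\psi_i$ and
commutes with $\nabla$. We regard a net rate as a flow on the single bond $(0,1)$. The master
equation is then $\sum_i\tau^i\nabla j=0$. By (\ref{tel}) it is equivalent to
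\begin{equation}
\nabla j=h-\tau h\quad\text{for a local function } h,
\label{stat}
\end{equation}
and we call such a $j$ \emph{stationary}.

Adding all translates of a flow $\psi$ gives a dynamics with net rate
$\hat\psi=\sum_i\tau^{-i}\psi_i$. Flows of the form $(1-\tau)\chi$ give the net rate zero. Moreover,
since $1-\tau$ divides $1-\tau^{-i}$,
\begin{equation}
\psi-\hat\psi=(1-\tau)\chi\quad\text{for some flow }\chi .
\label{fold}
\end{equation}
If $\nabla\psi=0$ we call $\hat\psi$ a \emph{local circulation}. In that case $W\psi$ is a
superposition of closed cycles of hops confined to a fixed finite interval, as in the construction
of \cite{DG}.

\paragraph{Matrices.}
For $s,t\in\{0,1,\dots\}^K$ the transfer matrix is $T_{st}=z^{s_1}g(s_1,\dots,s_K,t_K)$ if
$t_i=s_{i+1}$ for all $i<K$, and $T_{st}=0$ otherwise. For $K=0$ it is the scalar
$T=\sum_nf(n)z^n$. We treat $z$ as a formal variable, so no convergence is assumed.

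Let a local function $h$ depend only on a \emph{window} of $k+K$ consecutive sites, with $k>K$.
Label these sites $1,\dots,k+K$, and call $K+1,\dots,k$ the interior. Define
\begin{equation}
M_k[h]_{st}=\sum_{n_{K+1},\dots,n_k}z^{n_1+\dots+n_k}\,h(n)\,W_k(n),\qquad
W_k(n)=\prod_{i=1}^kg(n_i,\dots,n_{i+K}),
\label{M}
\end{equation}
where $s$ lists the first $K$ occupations and $t$ the last $K$. Then $M_k[1]=T^k$. Enlarging the
window by one site on the left multiplies $M_k[h]$ by $T$ on the left, and similarly on the right.

Call a matrix \emph{admissible} if its entries are power series and row $s$ is divisible by
$z^{s_1+\dots+s_K}$. Every $M_k[h]$ is admissible. Each of its coefficients is the sum of $hW_k$ over
a \emph{sector}, the finite non-empty set of window configurations with given $s$, $t$ and interior
particle number. So, conversely, every admissible matrix equals $M_k[h]$ for a unique $h$ that is
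constant on each sector.

At each order in $z$, every column of $T$ or of an admissible matrix has finitely many non-zero
entries. Products of matrices with this property are well defined and associative. Traces of such
products are well defined and cyclic if one factor is admissible, since at each order all sums are
finite.

\paragraph{Which functions are divergences.}
We claim that for a local function $d$,
\begin{equation}
d=\nabla\psi\ \text{ for some flow }\psi\quad\Longleftrightarrow\quad
M_k[d]=0\ \text{ for some window}.
\label{key}
\end{equation}
The condition on the right then holds for all larger windows too.

Suppose $d=\nabla\psi$. Choose a window containing all sites on which the $\psi_i$ depend, and such
that every bond with $\psi_i\neq0$ joins two interior sites. A hop across such a bond stays in its
sector, and changes $W$ and $W_k$ by the same factor. In the sum of $W_k\nabla\psi$ over a sector,
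each hop thus appears twice with opposite signs. Hence $M_k[d]=0$.

Conversely, suppose $M_k[d]=0$. For fixed $s,t$ form the series
$H=\sum d(n)W_k(n)\,x_{K+1}^{n_{K+1}}\cdots x_k^{n_k}$, summed over the interior occupations. Let
$H_i$ be $H$ with $x_{K+1},\dots,x_i$ all replaced by $x_i$. Then $H_{K+1}=H$, and $H_k=0$ by
assumption. As $H_{i+1}$ is $H_i$ evaluated at $x_i=x_{i+1}$, the quotients
\begin{equation}
\Psi_i=\frac{H_i-H_{i+1}}{x_i-x_{i+1}},\qquad K<i<k,
\label{dd}
\end{equation}
are power series. Define $W_k(n)\psi_i(n)$ as the coefficient of
$x_{K+1}^{n_{K+1}}\cdots x_k^{n_k}$ in $x_i\Psi_i$. The generating function of $W_k\nabla\psi$ is
then $\sum_i(x_i-x_{i+1})\Psi_i=H$. This proves (\ref{key}).

The same notation makes the local circulations explicit. The differences $x_i-x_{i+1}$ are
independent linear forms. By exactness of the Koszul complex \cite[ch.~17]{Eis}, applied degree by
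degree, the solutions of $\sum_i(x_i-x_{i+1})\Psi_i=0$ are
$\Psi_i=\sum_l(x_l-x_{l+1})\Omega_{il}$ with arbitrary power series $\Omega_{il}=-\Omega_{li}$.

\paragraph{The classification.}
Let $j$ satisfy (\ref{stat}). Take a large window of $k+1+K$ sites, such that $h$ depends only on the
first $k+K$ of them, and put $X=M_k[h]$. Then $M_{k+1}[h]=XT$ and $M_{k+1}[\tau h]=TX$. Since
$h-\tau h$ is a divergence, (\ref{key}) gives
\begin{equation}
X(z)\,T(z)=T(z)\,X(z).
\label{comm}
\end{equation}
Consider all pairs $(X,k)$ with $k>K$ and $X$ an admissible solution of (\ref{comm}). We identify
$(X,k)$ with $(\tilde X,\tilde k)$ if
\begin{equation}
XT^{\,p-k}-\tilde XT^{\,p-\tilde k}=c\,T^{\,p}
\quad\text{for some real constant $c$ and some } p\ge k,\tilde k .
\label{equiv}
\end{equation}
The resulting \emph{classes} are the fractions $XT^{-k}$ modulo constants, and they form a vector
space. Enlarging the window multiplies $X$ by a power of $T$, and adding a constant $c$ to $h$ adds
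$cT^k$ to $X$. So a stationary $j$ has a well defined class, which depends linearly on $j$.

Every class occurs. Given $(X,k)$, choose $h$ with $M_k[h]=X$. By (\ref{comm}),
$M_{k+1}[h-\tau h]=0$, so (\ref{dd}) provides a flow $\psi$ with $\nabla\psi=h-\tau h$. Denote
$\hat\psi$ by $j_{X,k}$. From (\ref{fold}),
\begin{equation}
\nabla\hat\psi=(1-\tau)(h-\nabla\chi).
\label{onto}
\end{equation}
Thus $j_{X,k}$ is stationary. By (\ref{key}) the term $\nabla\chi$ does not contribute to (\ref{M})
in a large window, so the class of $j_{X,k}$ is that of $(X,k)$.

It remains to find the net rates of class zero. Equation (\ref{onto}) with $h=0$ shows that local
circulations are stationary and have class zero. Conversely, let $j$ have class zero. Then
$M_p[h-c]=0$ for some window and some constant $c$, and (\ref{key}) gives $h-c=\nabla\chi$ for a flow
$\chi$. The flow $\psi=j-(1-\tau)\chi$ satisfies $\nabla\psi=0$ and $\hat\psi=j$, so $j$ is a local
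circulation. This establishes our main result.

\medskip\noindent
{\bf (II)} \emph{A process with rates of finite range has the CFSS $g$ if and only if its rates are
given by (\ref{rates}) with
\[
j=j_{X,k}+\text{a local circulation},
\]
where $X(z)$ is an admissible matrix commuting with $T(z)$. The class (\ref{equiv}) of $(X,k)$ is
determined by the process. Every class occurs, and two processes have the same class exactly when
their net rates differ by a local circulation.}

\subsection{Current}
\label{s:cur}

Let $\la\cdot\ra$ be the canonical average on a large ring, so that $J_{L,N}=\la j\ra$. Number the
sites so that the window used above starts at site $1$, and put $\varphi(n)=\sum_{i=1}^Li\,n_i$. A
right hop inside the window raises $\varphi$ by one, which gives $\la\varphi\nabla j\ra=-\la j\ra$.
Using (\ref{stat}) and translation invariance,
\begin{equation}
J_{L,N}=\la h\,(\tau^{-1}\varphi-\varphi)\ra=\la h\,(N-Ln_L)\ra .
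\end{equation}
Let a dot denote $z\,d/dz$. After multiplication by $z^NZ_{L,N}$ and summation over $N$, the two
terms on the right become $z\frac{d}{dz}\Tr(XT^{L-k})$ and $-L\,\Tr(XT^{L-k-1}\dot T)$. By
(\ref{comm}), the $L-k$ terms that arise from differentiating $T^{L-k}$ have equal traces. Hence
\begin{equation}
\sum_Nz^NZ_{L,N}J_{L,N}=\Tr\big[(\dot XT-kX\dot T)\,T^{L-k-1}\big].
\label{cur}
\end{equation}
In particular the current depends only on the class of the process.

We shall see below that (\ref{cur}) expresses the current as a fugacity derivative. The existence of
such a potential for stationary currents is known from Onsager-type symmetries
\cite{TV,GS,DD}, and it is called the free energy flux in \cite{DD}. Result (II) says which
potentials are possible: they come from the eigenvalues of $XT^{-k}$.

\subsection{Factorized and pair-factorized states}

For $K=0$, $T$ is an invertible scalar series and (\ref{comm}) is automatic. A class is a power
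series $y=X/T^k$ modulo constants, and (\ref{cur}) gives $J(z)=\dot y$. The AMAP (\ref{amap}) has
$y=\sum_nh(n)f(n)z^n/T$, which is an arbitrary series. We conclude:

\medskip\noindent
{\bf (III)} \emph{The net rate of any finite range process with a FSS is that of an AMAP
(\ref{amap}) plus a local circulation. It is a local circulation if and only if $J(z)\equiv0$.}

\medskip
Now let $K=1$, so that $T=Dg$ with $D=\mathrm{diag}(z^n)$. Let the matrix $g(m,n)$ have rank
$r\le\infty$, and assume that its leading principal minors of all finite sizes up to $r$ are
non-zero. Both weights used in \cite{CM} qualify. The weight $(m+n+1)/(m+1)^b$ has $r=2$, with minors
$1$ and $-2^{-b}$. The weight $e^{-\beta|m-n|+U(\delta_{m,0}+\delta_{n,0})/2}$ of \cite{EHM}, with
$\beta>0$, has $r=\infty$, and its minor of size $p$ is $e^U(1-e^{-2\beta})^{p-1}$.

Gaussian elimination gives $g=AB$. Here $A$ has $r$ columns and is lower triangular with
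$A_{aa}\ne0$, while $B$ has $r$ rows and is upper triangular with $B_{aa}=1$. We first diagonalize
the $r\times r$ matrix
\[
(BDA)_{bc}=\sum_{n\ge\max(b,c)}B_{bn}z^nA_{nc}=z^bG_{bc}(z),\qquad 0\le b,c<r .
\]
Note that $G_{bc}(0)=A_{bc}$, and that $z^{c-b}$ divides $G_{bc}$ for $c>b$. For each $a$ we look for
an eigenvector $v$ with $v_a=1$ and eigenvalue $\lambda_a=z^a\mu$. The equations are
\begin{equation}
(Gv)_b=z^{a-b}\mu v_b\ \ (b<a),\qquad (Gv)_a=\mu,\qquad \mu v_b=z^{b-a}(Gv)_b\ \ (b>a).
\end{equation}
At order $z^0$ they give $v_b=\delta_{ab}$ and $\mu=A_{aa}\ne0$. At each higher order, the first
group is a triangular system that fixes the new coefficients of $v_0,\dots,v_{a-1}$. The second
equation then fixes that of $\mu$, and the third group those of $v_b$ for $b>a$. All sums involved
are finite, and $z^{b-a}$ divides $v_b$ for $b>a$.

The matrix $V$ of these eigenvectors is therefore $1+O(z)$, with finite columns at each order, and
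the geometric series inverts it. Putting $P=DAV$ and $Q=V^{-1}B$, we have
\begin{equation}
T=PQ,\qquad QP=\Lambda=\mathrm{diag}(\lambda_a).
\end{equation}
The $\lambda_a$ are distinct, because they start with different powers of $z$.

If $X$ commutes with $T$, then $Y=QXP$ satisfies $\Lambda Y=QTXP=QXTP=Y\Lambda$, and so $Y$ is
diagonal. Also $XT^2=TXT=PYQ$. Conversely, for any diagonal matrix $Y$ of power series, $PYQ$ is
admissible and commutes with $T$. Every class is thus represented by a pair $(PYQ,k)$, to which we
assign
\begin{equation}
y_a=Y_{aa}\,\lambda_a^{1-k}.
\end{equation}
We have $PYQ\,T^{p-k}=P\,\mathrm{diag}(y_a\lambda_a^{p-1})\,Q$ and $T^p=P\Lambda^{p-1}Q$. Furthermore
$PYQ=0$ implies $\Lambda Y\Lambda=0$, hence $Y=0$. So (\ref{equiv}) says precisely that
$y_a-\tilde y_a=c$ for all $a$.

For the current, $Q\dot P+\dot QP=\dot\Lambda$ gives, for diagonal $Y$ and $Y'$,
\[
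\Tr\Big[\Big(z\frac{d}{dz}PYQ\Big)PY'Q\Big]=\Tr\big[(\dot\Lambda Y+\Lambda\dot Y)\Lambda Y'\big].
\]
We apply this to the two terms of (\ref{cur}), with $(Y,Y')$ replaced by $(Y,\Lambda^{L-k-1})$ and by
$(1,Y\Lambda^{L-k-1})$ respectively. The outcome is as follows.

\medskip\noindent
{\bf (IV)} \emph{For such a pair weight, the classes correspond one-to-one, up to a common additive
constant, to the sequences $(y_a)_{0\le a<r}$ of formal Laurent series for which all
$\lambda_a^ky_a$ are power series for some common $k$. For all sufficiently large $L$,}
\begin{equation}
\sum_Nz^NZ_{L,N}J_{L,N}=\sum_a\lambda_a^L\;z\frac{dy_a}{dz}.
\end{equation}

\subsection{Exclusion processes with an Ising steady state}

Sections \ref{s:main} and \ref{s:cur} also apply to $n_i\in\{0,1\}$, with flows defined on the allowed
hops only. Two points change. First, the entries of an admissible matrix of length $k$ are now
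$z^{s_1+\dots+s_K}$ times a polynomial of degree at most $k-K$. Second, in place of (\ref{dd}) we use
that a sector is a finite graph connected by interior hops. On such a graph every function with zero
sum is a divergence, as one sees by routing it along a spanning tree.

Take $K=1$ and $\det g\ne0$, which is the Ising measure with non-zero coupling. Then
\[
T=\begin{pmatrix}g_{00}&g_{01}\\ zg_{10}&zg_{11}\end{pmatrix}.
\]
Let $X$ be an admissible solution of (\ref{comm}). Put $b=X_{01}/g_{01}$ and $a=X_{00}-bg_{00}$,
which are polynomials of degree less than $k$. The matrix $X-a-bT$ commutes with $T$ and its first
row is zero. Since $g_{01}\neq0$, the first row of the commutation relation shows that its second row
is zero too. Hence $X=a+bT$.

For $z>0$ let $\lambda_\pm$ be the eigenvalues of $T$, with $\lambda=\lambda_+>|\lambda_-|>0$. The
right side of (\ref{cur}) equals $\sum_\pm\lambda_\pm^L\dot y_\pm$, where
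$y_\pm=(a+b\lambda_\pm)/\lambda_\pm^k$. As $L\to\infty$ the current tends to $\dot y_+$ and the
density to $\rho=\dot\lambda/\lambda$.

By the bounds on the degrees, $y_+$ is a polynomial in $\xi=1/\lambda$ and $\eta=z/\lambda$. Every
monomial $\xi^p\eta^q$ occurs, through $X=z^qT^{k-p-q}$ with $k>p+q$. The characteristic equation
$1-g_{00}\xi-g_{11}\eta+(\det g)\,\xi\eta=0$ removes the mixed monomials. Finally
$\dot\xi=-\rho\xi$ and $\dot\eta=(1-\rho)\eta$, and we arrive at a complete list of currents.

\medskip\noindent
{\bf (V)} \emph{In the thermodynamic limit, the currents of the finite range exclusion processes with
a given nearest neighbour Ising steady state ($\det g\neq0$) are exactly the finite sums}
\begin{equation}
J=\rho\sum_{p\ge1}\frac{c_p}{\lambda^{p}}+(1-\rho)\sum_{q\ge1}c'_q\Big(\frac z\lambda\Big)^{q},
\qquad c_p,c'_q\in\mathbb R .
\end{equation}
This covers the one dimensional two-state models with rates of finite range in \cite{KLS,AEM,NN}, and
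shows that no other current is possible.

\section{AFRP with three-site rates}
\label{s:three}

\subsection{General form of the rates}

We return to unbounded occupations and to the case $K=1$ of \cite{CM}. The rates are
$u_{R,L}(l,m,n)$, where $m$ is the occupation of the departure site and $l,n$ are those of its left
and right neighbours. Functions with a negative argument are understood to vanish. We call the matrix
$g$ \emph{generic} if it has the following two properties.
\begin{itemize}
\item[(G1)] Any three consecutive rows are linearly independent, and so are any three consecutive
columns.
\item[(G2)] If $Eg=g\tilde E$, where $E$ and $\tilde E$ vanish at distance greater than two from the
diagonal, then $E$ is a multiple of the identity.
\end{itemize}
The name is justified at the end of this subsection. Put
\begin{align*}
R(a,b,c)&=g(a,b+1)\,g(b+1,c)\,u_R(a,b+1,c),\\
S(a,b,c)&=g(a,b+1)\,g(b+1,c)\,u_L(a,b+1,c).
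\end{align*}
Divided by $W$, the master equation says that the translates of
\[
u_R(a,b,c)+u_L(b,c,e)-\frac1{g(b,c)}\left[\frac{R(a,b,c-1)}{g(a,b)}\frac{g(c-1,e)}{g(c,e)}
+\frac{g(a,b-1)}{g(a,b)}\frac{S(b-1,c,e)}{g(c,e)}\right]
\]
sum to zero, where $a,b,c,e$ are four consecutive occupations. By (\ref{tel}), the bracket is a
function independent of $e$ plus a function independent of $a$. Let $\Delta_a$ subtract the value at
$a=0$, and define $\Delta_e$ likewise. Then
\begin{equation}
\Delta_a\frac{R(a,b,c-1)}{g(a,b)}\;\Delta_e\frac{g(c-1,e)}{g(c,e)}
+\Delta_a\frac{g(a,b-1)}{g(a,b)}\;\Delta_e\frac{S(b-1,c,e)}{g(c,e)}=0 .
\end{equation}
By (G1), the second factor is not identically zero for $c\ge1$, and the third is not for $b\ge1$. For
$b,c\ge1$ we separate the variables $a$ and $e$, with a constant $\epsilon_2(b-1,c-1)$. For $b=0$ or
$c=0$ one of the two products is absent. In all cases we obtain
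\begin{align}
R(a,b,c)&=g(a,b)\,[\sigma(b,c)+\epsilon_1(b,c)]+g(a,b-1)\,\epsilon_2(b-1,c),\nonumber\\
S(a,b,c)&=\sigma(a,b)\,g(b,c)-\epsilon_2(a,b-1)\,g(b-1,c),
\label{RS}
\end{align}
for some functions $\sigma,\epsilon_1,\epsilon_2$.

Substitute this in the master equation. The terms with $\sigma$ cancel by detailed balance, and the
two inflow terms with $\epsilon_2$ cancel each other. What remains is the sum of the translates of
\begin{equation}
\frac1{g(l,m)g(m,n)}\sum_{p=1}^2\big[g(l,m-p)\,\epsilon_p(m-p,n)-\epsilon_p(l,m-p)\,g(m-p,n)\big].
\label{d3}
\end{equation}
By (\ref{tel}), this expression equals $h(l,m)-h(m,n)$. With $\epsilon_0(l,m)=g(l,m)h(l,m)$ we get
\begin{equation}
\sum_{p=0}^2g(l,m-p)\,\epsilon_p(m-p,n)=\sum_{p=0}^2\epsilon_p(l,m-p)\,g(m-p,n).
\end{equation}
The columns $g(\cdot,m-p)$ present on the left are independent by (G1). So each row
$\epsilon_p(m-p,\cdot)$ is a combination of the rows $m,m-1,m-2$ of $g$. The same argument applies
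with rows and columns exchanged. Thus $\epsilon_p=Eg=g\tilde E$ with $E,\tilde E$ as in (G2), and
therefore $\epsilon_p=a_pg$ for constants $a_p$. Conversely, this choice makes (\ref{d3}) vanish for
every $g$. In terms of
\[
w_p(l,m,n)=\frac{g(l,m-p)\,g(m-p,n)}{g(l,m)\,g(m,n)},
\]
the rates (\ref{RS}) become
\begin{align}
u_R(l,m,n)&=\frac{g(l,m-1)\,\sigma(m-1,n)}{g(l,m)\,g(m,n)}+a_1w_1+a_2w_2,\nonumber\\
u_L(l,m,n)&=\frac{\sigma(l,m-1)\,g(m-1,n)}{g(l,m)\,g(m,n)}-a_2w_2 .
\label{gen}
\end{align}
The terms with $\sigma$ carry no current, and $\la w_p\ra=Z_{L,N-p}/Z_{L,N}$. We have shown:

\medskip\noindent
{\bf (VI)} \emph{For every pair weight $g$, non-negative rates of the form (\ref{gen}) have the
pair-factorized steady state $g$ and the current $J(z)=a_1z+2a_2z^2$. For generic $g$ there are no
other three-site rates with this steady state.}

\medskip
The rates of \cite{CM} are the case $a_2=0$ and $\sigma(m,n)\propto g(m+1,n)\,g(m,n+1)$.

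We now show that (G1) and (G2) hold outside the zero sets of countably many non-zero polynomials in
the entries of $g$. For (G1) one takes $3\times3$ minors. For (G2), choose ten rows $m_i$ that are at
least five apart, and ten such columns $n_l$. The hundred equations $(Eg-g\tilde E)(m_i,n_l)=0$ are
linear in the rows $m_i$ of $E$ and the columns $n_l$ of $\tilde E$. Their coefficients are disjoint
sets of entries of $g$, namely $g(m_i+q,n_l)$ and $g(m_i,n_l+q)$ with $|q|\le2$.

In each equation set one of these entries to $1$ and the others to $0$, according to $l-i$ modulo
$10$. Four residues select the four entries $g(m_i+q,n_l)$ with $q\neq0$, and four select
$g(m_i,n_l+q)$ with $q\ne0$; an entry with a negative index is simply omitted. These equations force
all off-diagonal unknowns to vanish. The residues $0$ and $1$ select $g(m_i,n_l)$, and force all twenty
diagonal unknowns to be equal.

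The solution space is thus one dimensional at this special point. Some minor, of size one less than
the number of unknowns, is therefore a non-zero polynomial. Away from its zeros, the only solutions
are the multiples of $E=\tilde E=1$. There are countably many choices of rows and columns, and every
pair $(m,n)$ belongs to one of them. This proves the assertion.

\subsection{Current reversal and condensation}

Suppose that $w_1\le C$. Then $w_2(l,m,n)=w_1(l,m,n)\,w_1(l,m-1,n)\le Cw_1(l,m,n)$. Choose any
fugacity $z^*>0$ below the radius of convergence $z_c$ of the grand partition function, and take
$\sigma=Cg$, $a_1=2z^*$, $a_2=-1$ in (\ref{gen}). This gives
\begin{equation}
u_R=(C+2z^*)\,w_1-w_2,\qquad u_L=Cw_1+w_2,\qquad J(z)=2z\,(z^*-z).
\label{rev}
\end{equation}
Both rates are bounded, and positive for $m\ge1$. The density increases strictly with $z$, because
$L\dot\rho$ is the variance of $N$. So the current reverses at the density $\rho(z^*)$.

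For $g(m,n)=(m+n+1)/(m+1)^b$ with $b\geq0$ we have $z_c=1$ and
\[
w_1=\frac{l+m}{l+m+1}\,\frac{m+n}{m+n+1}\Big(1+\frac1m\Big)^b\le2^b .
\]
This steady state condenses above a finite density when $b>4$ \cite{CPM,CM}. The rates (\ref{rev})
with $C=2^b$ leave the weights, and hence this transition, unchanged. They place a current reversal
at any chosen fugacity of the fluid phase. This answers the question raised in \cite{CM} within the
class of rates considered there. By (VI), three-site rates give at most one reversal for generic $g$.

One more site in the rates removes this restriction. For any $K$ and $g$ let
$w_{p,q}(n)=W(n-pe_0-qe_1)/W(n)$, which is zero if an occupation becomes negative. For $p\ge1$ this is
a net rate, with $\nabla w_{p,q}=w_{p,q}-w_{p-1,q+1}$. Therefore
\begin{equation}
j_m=\sum_{p=1}^mw_{p,m-p}\qquad\text{satisfies}\qquad\nabla j_m=w_{m,0}-\tau w_{m,0}.
\end{equation}
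Since $M_k[w_{m,0}]=z^mT^k$, its class is the scalar $z^m$, and (\ref{cur}) gives its current as
$mz^m$. Insert a finite sum $j=\sum_ma_mj_m$ and $\omega=w_{1,0}$ in (\ref{rates}). The resulting rates
are positive, depend on $2K+2$ sites, and give
\begin{equation}
J(z)=\sum_m m\,a_m z^m .
\end{equation}
Both rates are at most a fixed linear combination of the $w_{p,q}$, and each $w_{p,q}$ is a product of
$p+q$ values of $w_{1,0}$. So they are bounded whenever $w_{1,0}$ is. Thus \emph{every CFSS is the
steady state of an AFRP whose current reverses at any prescribed finite set of fugacities in
$(0,z_c)$.}

\section{Summary}
\label{s:sum}

We have replaced the sufficient conditions of \cite{CM} by a classification. For any CFSS, a hopping
dynamics of finite range consists of a part obeying detailed balance, a local circulation, and a part
built from a matrix that commutes with the transfer matrix. Only the last part carries current. We
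solved the commutation relation for factorized states, for pair weights with non-zero leading minors,
and for the Ising measure. For three-site rates and generic pair weights the irreversible part has
just two parameters, as in AZRP, and the second of them produces current reversal. For AZRP and AMAP
obeying (\ref{pos}), clusters of larger range give no new solvable cases.

Some limitations remain. For $K\ge2$, result (II) reduces the problem to (\ref{comm}), but we have not
written down all solutions of that equation. With unbounded occupations, (II)--(IV) concern finite
rings and put no growth condition on the rates. We have not determined which classes contain bounded
rates, or rates with hops in one direction only. Non-generic pair weights may admit three-site rates
beyond (\ref{gen}); any such rates are still covered by (II). It would also be interesting to find the
analogue of (\ref{comm}) for open boundaries and in higher dimensions.

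\end{document}
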